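\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}

\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\pitch}{pitch}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\RR}{\mathcal R}
\newcommand{\KK}{\mathcal K}
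\newcommand{\MM}{\mathcal M}
\newcommand{\QQ}{\mathcal Q}
\newcommand{\gf}{\mathfrak g}
\newcommand{\hf}{\mathfrak h}
\newcommand{\rf}{\mathfrak r}
\newcommand{\cv}{\mathbf c}
\newcommand{\bv}{\mathbf b}
\newcommand{\se}{\mathsf e}
\newcommand{\sg}{\mathsf g}
\newcommand{\iu}{\mathrm i}
\newcommand{\eu}{\mathrm e}
\newcommand{\eps}{\varepsilon}
\allowdisplaybreaks

\begin{document}
\begin{center}
{\Large Nonlinear Stability of Objective Structures and Chiral Nanotubes}\\[0.5cm]
Claude. Autonomous unpublished manuscript\\[1cm]
\end{center}

\begin{abstract}
We characterize the objective structures in three-dimensional space that minimize their energy among deformations of small strain, with no restriction on rotations. For general frame indifferent interactions of finite range this is equivalent to phonon stability together with a Born type condition. It is also equivalent to the existence of a null Lagrangian that makes the structure optimal cell by cell. For relaxed tubes phonon stability alone suffices, and a Cauchy-Born rule under tension follows. For sheets it does not suffice. We then prove that every stable sheet rolls up into a stable nanotube for each sufficiently long chiral vector. We also extend the stability theorem of Friedrich, Mainini, Piovano and Stefanelli for zigzag carbon nanotubes to all chiralities.
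\end{abstract}

\tableofcontents

\section{Introduction}

The stability of a stress-free elastic body rests on two inequalities. If the stored energy density $W$ grows quadratically away from $\SO(3)$, then
\[\int_\Omega W(\nabla y)\ge c\int_\Omega\dist^2(\nabla y,\SO(3)),\]
and Korn's inequality, or its nonlinear version \cite{FJM}, turns the right hand side into a bound on the distance of $y$ from a rigid motion. For a system of atoms already the first inequality is a problem. An equilibrium is usually a compromise between competing interactions and does not minimize the energy of any single atom.

For crystals there are two established ways to proceed. One may assume that the energy is a sum of cell energies each of which is minimized by the lattice, as in the work on the Cauchy-Born rule in \cite{FT,CDKM}. Or one may assume phonon stability, that is, coercivity of the Hessian, and expand the energy for displacements with small discrete gradient \cite{EM,HO,OT,BS}. The second assumption has the advantage that it can be tested for a given potential.

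The objective structures of James \cite{James} include, besides crystals, sheets and tubes. Schmidt and Steinbach \cite{SSKorn} identified the seminorm $\|\cdot\|_\RR$ that measures their linearized strain and proved a Korn type inequality for it. In \cite{SSStab} they gave a computable criterion for coercivity of the Hessian in this seminorm. The seminorm controls the full discrete gradient if the structure fills space. A sheet or a tube, however, can turn by a large angle at arbitrarily small strain, and the Hessian then gives no direct control of the higher order terms of the energy. This raises the question whether a linearly stable sheet or tube minimizes the energy among deformations of small strain.

A second question is which tubes are stable in the first place. Friedrich, Mainini, Piovano and Stefanelli \cite{FMPS} proved local minimality and the Cauchy-Born rule for wide zigzag carbon nanotubes with two- and three-body interactions. Their argument relies on the symmetry of achiral tubes. With chirality, the linear stability of a $(5,1)$ tube was checked numerically in \cite{SSStab}. El Kass and Monneau \cite{EKM} proved a Saint-Venant principle for general nanotubes with stability as a hypothesis, and computer-assisted proofs for particular finite tubes are given in \cite{ACW}. We are not aware of a stability theorem that covers all chiralities for any potential.

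We address both questions for arbitrary frame indifferent interactions of finite range. Theorem~\ref{thm:criterion} shows that three properties of a crystal, sheet or tube are equivalent:
\begin{enumerate}
\item Up to boundary terms, the energy of every deformation of small strain exceeds that of the structure by a multiple of the squared strain.
\item The structure is phonon stable and is a nondegenerate local minimizer among objective configurations.
\item After addition of a frame indifferent null Lagrangian, the structure is a nondegenerate local minimizer of the energy of each cell.
\end{enumerate}
Thus the cellwise hypothesis is, locally, a consequence of stability. For a relaxed tube, meaning one that carries no macroscopic force or moment, phonon stability alone implies all three properties. Theorem~\ref{thm:CB} then yields a Cauchy-Born rule under tension. Sheets behave differently. Proposition~\ref{prop:counter} exhibits a relaxed sheet that has the same phonons and the same elastic constants as a stable one, but whose energy is lowered by finitely supported displacements with arbitrarily small gradient. The cause is a coupling of stretching and bending that the phonon spectrum does not see.

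Our second main result is Theorem~\ref{thm:roll}: a stable sheet can be rolled up along any sufficiently long lattice vector, and the resulting nanotube is nonlinearly stable. The difficulty is that a tube of curvature $\kappa$ carries a bending moment of order $\kappa$, while its soft modes involve rotations at least $1/\kappa$ times as large as their strain. The prestress therefore contributes terms to the Hessian that are formally as large as the leading ones. Lemma~\ref{lem:cylinder} shows that they cancel on inextensional modes. In Theorem~\ref{thm:carbon} we apply these results to carbon. This includes the model of \cite{FMPS}, in which the flat sheet has no bending stiffness.

Several ideas have earlier sources. Discrete null Lagrangians were used to improve cell energies in \cite{FT,CDKM}. The one we need for sheets is a discrete form of the Gauss equation. The averaging in Proposition~\ref{prop:sos} is familiar from the factorization of strictly positive trigonometric polynomials, cf.\ \cite{Dritschel}, and our strain variables are those of Cosserat rods and shells. As to the scope of the results, the labeling of interacting atoms is fixed, so that bond breaking and self-contact are not modeled, and structures contained in a line are excluded. The minimal diameter in Theorem~\ref{thm:roll} is not explicit, and the admissible size of the strain may depend on the diameter, though not on the length of the tube.

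\subsection*{Outline}
Section~\ref{sec:setting} introduces the structures, their energies and the notions of stability. Section~\ref{sec:criterion} contains the stability criterion and the Cauchy-Born rule. Nanotubes are treated in Section~\ref{sec:tubes}. Section~\ref{sec:examples} discusses two examples: the unstable sheet, and graphene with its nanotubes.

\subsection*{Notation}
We write $G=\SO(3)\ltimes\R^3$. For $g\in G$ we let $L(g)$ be its linear component and put $\pitch(g)=\min_z|gz-z|$. The Lie algebra $\gf$ of $G$ consists of pairs $\xi=(\omega,v)$, which act by $\xi z=\omega\times z+v$, and
\[[(\omega,v),(\omega',v')]=(\omega\times\omega',\ \omega\times v'-\omega'\times v).\]
Linear forms and the bracket are extended complex linearly. Second derivatives are regarded as quadratic forms, and for a real quadratic form $q$ and complex $u$ we set $q[u]=q[\Re u]+q[\Im u]$. We identify $\R^2$ with $\R^2\times\{0\}$ and write $z=(z',z_3)\in\R^3$.

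\section{Objective structures and their energies}\label{sec:setting}

We first describe configurations and strains. We then introduce cell energies and the stability conditions that will be compared.

\subsection{Configurations and strains}

Let $\Gamma\cong\Z^n$ have the basis $\ell_1,\dots,\ell_n$, let $B$ be a finite set and $\Lambda=\Gamma\times B$. A \emph{configuration} is a map $y\colon\Lambda\to\R^3$, and its shifts are $(\tau_ky)(l,b)=y(l+k,b)$. It is \emph{objective} if $\tau_ky\in Gy$ for all $k\in\Gamma$. We fix an objective configuration $x$ whose image is not contained in a line. Then $\tau_kx=\rho(k)x$ for a unique homomorphism $\rho\colon\Gamma\to G$.

\begin{Definition}
We call $x$ a \emph{crystal}, respectively a \emph{sheet}, if $\Gamma$ is a lattice in $\R^3$, respectively $\R^2$, and $\rho(k)$ is the translation by $k$. We call $x$ a \emph{tube} if $\Gamma=\Z$ and $\pitch(\rho(1))>0$.
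\end{Definition}

These classes cover every non-collinear finite union of orbits of an infinite discrete group of isometries of $\R^3$. Indeed, by \cite[Section~2.1]{SSKorn} such a group has, in suitable coordinates, a subgroup of finite index isomorphic to $\Z^n$ that acts orthogonally on $\R^{3-n}$ and by lattice translations on $\R^n$. The squares in this subgroup form a group of one of the three types, and $B$ labels its orbits.

Let $U$ be the space of all displacements $u\colon\Lambda\to\R^3$ and put $T_ku=L(\rho(k))^T\tau_ku$, so that
\[\tau_k(x+u)=\rho(k)(x+T_ku).\]
The \emph{rigid} displacements form the subspace $\rf=\{\xi x\mid\xi\in\gf\}\cong\gf$, on which $T_k$ acts as $\Ad\rho(-k)$. Fix finite sets $\RR_0,\RR\subset\Lambda$ such that $\RR_0\supset\{0\}\times B$, the set $x(\RR_0)$ is not collinear, and $\RR$ contains $\RR_0$ and all $\RR_0+\ell_i$. With $|y|_S^2=\sum_{\alpha\in S}|y(\alpha)|^2$ we define the \emph{strain} and its linearization by
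\[s_k(y)=\min_{g\in G}|\tau_ky-gx|_\RR,\qquad p[u]=\min_{\xi\in\gf}|u-\xi x|_\RR^2.\]
The function $s_0^2$ is smooth near $x$, where its Hessian is $2p$. For a single orbit, the mean of $p[T_ku]$ over a period is equivalent to the squared seminorm $\|u\|_\RR^2$ of \cite{SSKorn}. The following lemma is a version of the local equivalence proved in Section~3.2 of that paper.

\begin{Lemma}\label{lem:local}
For each finite $S\subset\Lambda$ there are a finite $\KK\subset\Gamma$ and $C>0$ such that
\[\min_{g\in G}|y-gx|_S^2\le C\sum_{k\in\KK}s_k(y)^2,\qquad\min_{\xi\in\gf}|u-\xi x|_S^2\le C\sum_{k\in\KK}p[T_ku]\]
for all $y$ and $u$. In particular, $u$ is rigid if $p[T_ku]=0$ for all $k$.
\end{Lemma}
\begin{proof}
Choose $g_k\in G$ with $|y-g_kx|_{\RR+k}=s_k(y)$. Both $g_kx$ and $g_{k+\ell_i}x$ approximate $y$ on $\RR_0+k+\ell_i$, whose image under $x$ is not collinear. Hence $g_k$ and $g_{k+\ell_i}$ differ by at most $C_k(s_k+s_{k+\ell_i})$. Now sum along lattice paths from $0$ to the cells that meet $S$. The linear estimate is proved in the same way.
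\end{proof}

\subsection{Cell energies and null Lagrangians}

A \emph{cell function} is a $G$-invariant $C^2$ function of $y|_S$, for some finite $S\subset\Lambda$, defined in a neighborhood of $Gx|_S$. By Lemma~\ref{lem:local} it is defined at all $\tau_ky$ once $\sup_ks_k(y)$ is small. The energy of $y$ is formally $\sum_kV(\tau_ky)$, where the cell function $V$ collects the site energies of one cell.

A \emph{null Lagrangian} is a finite sum of terms $H\circ\tau_k-H$ with cell functions $H$. We write $V\sim W$ if $V-W$ is a null Lagrangian. In this case $V$ and $W$ agree on objective configurations, and they give the same energy differences for finitely supported perturbations.

Let $\MM$ be the space of linear forms on $U$ that depend on finitely many sites and vanish on $\rf$. Let $\QQ$ be the span of products of two such forms. For a cell function $H$ we have $H'(x)\in\MM$, and $H''(x)\in\QQ$ if $H'(x)=0$. All elements of $\MM$ and $\QQ$ arise in this way. To see this, let the \emph{frame} $\sg(y)\in G$ be the minimizer of $|y-gx|_{\RR_0}$. It is unique and smooth for $y$ near $Gx$, and $\sg(gy)=g\sg(y)$. The map
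\begin{equation}\label{eq:eta}
\eta(y)=\sg(y)^{-1}y-x
\end{equation}
is $G$-invariant and $\eta'(x)u-u\in\rf$. So for $m\in\MM$ the cell function $m\circ\eta$ has derivative $m$ at $x$, and for $q\in\QQ$ the cell function $\frac12q\circ\eta$ has derivative zero and Hessian $q$. We also note that
\begin{equation}\label{eq:dual}
\text{every $\R$-linear map }\MM\to\C\text{ is the evaluation at some }u\in U_\C,
\end{equation}
since it extends to the span of the coordinate functionals.

\subsection{Notions of stability}

Let $\chi$ be a unitary character of $\Gamma$. We call $u\in U_\C$ a \emph{Bloch wave} if $T_ku=\chi(k)u$ for all $k$. We call it a \emph{Bloch strain} if $u\notin\rf_\C$ and $T_ku-\chi(k)u\in\rf_\C$ for all $k$. By Lemma~\ref{lem:local}, $p$ is positive on Bloch strains. The Plancherel formula, applied to $k\mapsto(T_ku)(0,\cdot)$, shows that
\begin{equation}\label{eq:phonon}
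V''(x)[u]\ge\lambda p[u]\quad\text{for all Bloch waves }u
\end{equation}
holds if and only if $\sum_kV''(x)[T_ku]\ge\lambda\sum_kp[T_ku]$ for all finitely supported $u$. In particular, the Hessian of a null Lagrangian vanishes on Bloch waves.

The displacements of homogeneous strain form the space
\[Z=\{u\in U\mid T_ku-u\in\rf\text{ for all }k\in\Gamma\}.\]
We say that $x$ is \emph{relaxed} if $V'(x)$ vanishes on $Z$. It is an \emph{equilibrium} if $\sum_kV'(x)T_ku=0$ for all finitely supported $u$. A relaxed configuration is an equilibrium because $\sum_kT_ku\in Z$.

\begin{Definition}
We consider the following conditions, each for some positive constants.
\begin{enumerate}[leftmargin=3em]
\item[(P)] \emph{Phonon stability.} $x$ is an equilibrium and \eqref{eq:phonon} holds.
\item[(B)] \emph{Born condition.} $V(y)\ge V(x)+c_0s_0(y)^2$ for all objective $y$ with $s_0(y)\le\delta$.
\item[(N)] \emph{Nonlinear stability.} For all finite $\Omega\subset\Gamma$ and all $y$ with $\sup_ks_k(y)\le\delta$,
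\[\sum_{k\in\Omega}\big(V(\tau_ky)-V(x)\big)\ge c_0\sum_{k\in\Omega}s_k(y)^2-C\sum_{k\in\partial_r\Omega}s_k(y),\]
where $\partial_r\Omega$ is the set of $k$ within distance $r$ of both $\Omega$ and $\Gamma\setminus\Omega$.
\item[(F)] \emph{Absence of frustration.} There is $W\sim V$ with $W(y)\ge V(x)+c_0s_0(y)^2$ for all $y$ near $x$.
\end{enumerate}
\end{Definition}

Condition (P) corresponds to the positivity of the stability constant $\lambda_{\rm a}$ of \cite{SSStab}. Condition (B) involves only finitely many parameters. The boundary term in (N) allows for surface relaxation. It vanishes for large $\Omega$ if the strain has finite support, whatever the rotations of $y$ are.

\section{A criterion for nonlinear stability}\label{sec:criterion}

Throughout this section $x$ is a crystal, a sheet or a tube. We construct the function $W$ of (F) in stages. In Subsection~\ref{ss:hom} we remove the first derivative of $V$ and study homogeneous strains. In Subsection~\ref{ss:sos} we make the Hessian positive cell by cell. The criterion is proved in Subsection~\ref{ss:equiv} and the Cauchy-Born rule in Subsection~\ref{ss:CB}.

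\subsection{Homogeneous strains}\label{ss:hom}

For $\kappa\in\R$ we consider the commuting elements
\begin{equation}\label{eq:X}
X_1=(\kappa e_2,e_1),\qquad X_2=(0,e_2)
\end{equation}
of $\gf$ and put $X(z')=z_1X_1+z_2X_2$ and $\Phi_\kappa(z)=\exp(X(z'))(z_3e_3)$. Then $\Phi_0$ is the identity. For $\kappa\ne0$ the map $\Phi_\kappa$ wraps $\R^2$ around the axis $-e_3/\kappa+\R e_2$. For a symmetric $2\times2$ matrix $K$ we put
\[w_K(z)=\big(z_3Kz',\,-\tfrac12z'\cdot Kz'\big).\]
We have $\partial_\kappa\Phi_\kappa|_{\kappa=0}=w_{e_1\otimes e_1}$.

\begin{Lemma}\label{lem:Z}
If $x$ is a sheet, then $Z$ consists of the displacements
\begin{equation}\label{eq:Z}
u(k,b)=w_K(x(k,b))+Ak+u_b
\end{equation}
with $K$ symmetric, $A\colon\R^2\to\R^3$ linear and $u_b\in\R^3$. Let $Z_0=\{u\in Z\mid\det K=0\}$ for sheets and $Z_0=Z$ otherwise. Then $Z_0$ spans $Z$, and every $u\in Z_0$ is the velocity at $t=0$ of a smooth curve $y_t$ of objective configurations with $y_0=x$.
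\end{Lemma}
\begin{proof}
If $x$ is a tube and $T_1u=u+\xi x$, take $y_t(k,b)=(\rho(1)\eu^{t\xi})^k(x+tu)(0,b)$. Its velocity satisfies the same recursion as $u$ and agrees with $u$ for $k=0$.

If $x$ is a crystal or a sheet and $u\in Z$, then $\tau_ku-u=S_kx+d_k$ with $S_k$ skew and additive in $k$. Moreover, $S_kl=(\tau_l-1)(\tau_k-1)u=S_lk$. The trilinear form $m\cdot S_kl$ on the span of $\Gamma$ is symmetric in $k,l$ and antisymmetric in $l,m$, so it vanishes. For a crystal we get $S_k=0$, and $x+tu$ is objective.

For a sheet we get $S_kl=-(Kk\cdot l)e_3$ and $S_ke_3=Kk$ with $K$ symmetric. The displacement $w_K(x)$ lies in $Z$ and has the same $S_k$, which proves \eqref{eq:Z}. Matrices of rank one span the symmetric matrices, so $Z_0$ spans $Z$. Let $\det K=0$. After a rotation of coordinates $K=\kappa e_1\otimes e_1$. After subtracting a rigid displacement, which is restored by a rigid motion of the curve, $A$ maps into $\R^2$. Then $y_t(k,b)=\Phi_{t\kappa}(x(k,b)+t(Ak+u_b))$ is as required.
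\end{proof}

\begin{Lemma}\label{lem:first}
If $x$ is relaxed, then there is $V_1\sim V$ with $V_1'(x)=0$.
\end{Lemma}
\begin{proof}
We claim that $V'(x)=\sum_i(m_i\circ T_{\ell_i}-m_i)$ with $m_i\in\MM$. Otherwise, by \eqref{eq:dual}, some $u\in U$ annihilates all such sums but not $V'(x)$. Then $T_{\ell_i}u-u$ is annihilated by $\MM$ and hence rigid. So $u\in Z$, a contradiction. Now put $H_i=m_i\circ\eta$ and $V_1=V-\sum_i(H_i\circ\tau_{\ell_i}-H_i)$.
\end{proof}

For a sheet, the homogeneous strains with $\det K\ne0$ are not tested by (B). The next lemma provides the freedom needed to treat them.

\begin{Lemma}\label{lem:gauss}
If $x$ is a sheet, there is a null Lagrangian $V_{\rm G}$ with $V_{\rm G}'(x)=0$ and $V_{\rm G}''(x)[u]=\det K$ for all $u$ as in \eqref{eq:Z}.
\end{Lemma}
\begin{proof}
Let $\nabla_i=\tau_{\ell_i}-1$. The discrete product rule gives
\[\nabla_1(\nabla_1y\cdot\nabla_2^2y)-\nabla_2(\nabla_1y\cdot\nabla_1\nabla_2y)=\nabla_1^2y\cdot\tau_{\ell_1}\nabla_2^2y-\nabla_1\nabla_2y\cdot\tau_{\ell_2}\nabla_1\nabla_2y.\]
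Evaluate this at one site. The left hand side is a null Lagrangian. The right hand side is quadratic in second differences, which vanish at $x$. For $u$ as in \eqref{eq:Z} we have $\nabla_i\nabla_ju=-(\ell_i\cdot K\ell_j)e_3$, so its value at $x+tu$ is $t^2|\ell_1\times\ell_2|^2\det K$. It remains to divide by $2|\ell_1\times\ell_2|^2$.
\end{proof}

\subsection{From Bloch strains to cellwise positivity}\label{ss:sos}

For $q,q'\in\QQ$ we write $q\sim q'$ if $q-q'$ is a finite sum of terms $\tilde q\circ T_k-\tilde q$ with $\tilde q\in\QQ$. Such terms vanish on Bloch strains.

\begin{Proposition}\label{prop:sos}
If $q\in\QQ$ is positive on all Bloch strains, then there are $\lambda>0$ and $q'\sim q$ with $q'\ge\lambda p$ on $U$.
\end{Proposition}
\begin{proof}
Write $p=|\se|^2$ with $\se\colon U\to\R^r$ having components in $\MM$, and put $\se_k=\se\circ T_k$. By Lemma~\ref{lem:local} the components of the $\se_k$ span $\MM$. Hence
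\begin{equation}\label{eq:kernel}
q\sim\sum_k\se_0\cdot A_k\se_k
\end{equation}
with finitely many nonzero matrices $A_k=A_{-k}^T$. Let $A(\chi)=\sum_k\chi(k)A_k$. For a Bloch strain $u$ with character $\chi$ and $v=\se(u)$ we have $q[u]=\bar v\cdot A(\chi)v$.

Call a finitely supported $a\colon\Gamma\to\R^r$ a \emph{relation} if $\sum_ka_k\cdot\se_k=0$, and put $\hat a(\chi)=\sum_k\chi(k)a_k$. Suppose that $v\in\C^r\setminus\{0\}$ satisfies $\hat a(\chi)\cdot v=0$ for all relations $a$. Then the assignment $\se_k\mapsto\chi(k)v$ extends linearly to $\MM$. By \eqref{eq:dual} there is $u$ with $\se_k(u)=\chi(k)v$ for all $k$, and by Lemma~\ref{lem:local} it is a Bloch strain. So $\bar v\cdot A(\chi)v>0$.

For each $\chi$ we can therefore choose finitely many relations such that $A(\chi)$ is positive on the common kernel of their symbols. After multiplying them by a large number, the Hermitian form
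\[\bar v\cdot A(\chi)v+\sum_a|\hat a(\chi)\cdot v|^2\]
is positive definite. This persists for nearby characters, so by compactness one finite family of relations works for all $\chi$. The added terms are the symbols of the forms $(\sum_ka_k\cdot\se_k)^2$, which are zero. We may thus assume that \eqref{eq:kernel} holds with $A(\chi)\ge2\lambda I$ for all $\chi$ and some $\lambda>0$.

Let $Q\subset\Gamma$ be a cube and $\vartheta_k=|Q\cap(Q-k)|/|Q|$. By the Plancherel formula,
\[\sum_k\vartheta_k\,\se_0\cdot A_k\se_k\sim\frac1{|Q|}\sum_{k,l\in Q}\se_k\cdot A_{l-k}\se_l\ge\frac{2\lambda}{|Q|}\sum_{k\in Q}|\se_k|^2\sim2\lambda p.\]
The remaining part of \eqref{eq:kernel} satisfies
\[\sum_k(1-\vartheta_k)\se_0\cdot A_k\se_k\ge-\sum_k(1-\vartheta_k)|A_k|\frac{|\se_0|^2+|\se_k|^2}2\sim-\sum_k(1-\vartheta_k)|A_k|\,p.\]
The last coefficient is at most $\lambda$ if $Q$ is large, and the claim follows.
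\end{proof}

\begin{Proposition}\label{prop:linear}
Suppose that $V'(x)=0$ and that one of the following holds.
\begin{enumerate}
\item $x$ is a tube and \eqref{eq:phonon} holds with $\lambda>0$.
\item $x$ is a crystal or a sheet, and $V''(x)$ is positive on $Z_0\setminus\rf$ and on all nonrigid Bloch waves with $\chi\ne1$.
\end{enumerate}
Then {\rm(F)} holds.
\end{Proposition}
\begin{proof}
We first arrange that $q=V''(x)$ is positive on all Bloch strains.

\emph{Case 1: $x$ is a tube.} Let $u$ be a Bloch strain, $T_1u=z_0u+\zeta$ with $|z_0|=1$ and $\zeta\in\rf_\C$. For $|z|=1$ the recursion $T_1u_z=zu_z+\zeta$ with $u_z(0,\cdot)=u(0,\cdot)$ has a unique solution, and $u_z\to u$ pointwise as $z\to z_0$. Except for finitely many $z$, the map $T_1-z$ is invertible on $\rf_\C$, and then $u_z-(T_1-z)^{-1}\zeta$ is a Bloch wave. Hence $q[u_z]\ge\lambda p[u_z]$, and in the limit $q[u]\ge\lambda p[u]>0$.

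\emph{Case 2: $x$ is a crystal or a sheet.} For a sheet, Lemmas~\ref{lem:Z} and~\ref{lem:gauss} and Finsler's Theorem~\ref{thm:finsler} give $t\in\R$ such that $q+tV_{\rm G}''(x)$ is positive definite on $Z/\rf$. We replace $V$ by $V+tV_{\rm G}$, which does not change $q$ on Bloch waves. Now, for sheets and crystals alike, $q$ is positive on Bloch strains with $\chi=1$.

Let $u$ be a Bloch strain with $\chi(l)\ne1$ for some $l$. Since $T_l$ is unipotent on $\rf_\C$, the map $T_l-\chi(l)$ is invertible there. After subtracting a rigid displacement we have $T_lu=\chi(l)u$. Each $T_ku-\chi(k)u$ is then rigid and annihilated by $T_l-\chi(l)$, hence zero. So $u$ is a Bloch wave and $q[u]>0$.

In both cases Proposition~\ref{prop:sos} applies. Adding the null Lagrangians associated by \eqref{eq:eta} with the terms $\tilde q\circ T_k-\tilde q$, we achieve $V'(x)=0$ and $V''(x)\ge\lambda p$. Taylor expansion of $V(y)=V(x+\eta(y))$ and Lemma~\ref{lem:local} give a finite set $\KK$ such that
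\[V(y)\ge V(x)+\frac\lambda2s_0(y)^2-\frac\lambda{4|\KK|}\sum_{k\in\KK}s_k(y)^2\]
for $y$ near $x$. Thus $W=V+\frac\lambda{4|\KK|}\sum_{k\in\KK}(s_k^2-s_0^2)$ satisfies (F) with $c_0=\lambda/4$.
\end{proof}

\subsection{Equivalence of the stability conditions}\label{ss:equiv}

\begin{Theorem}[The stability criterion]\label{thm:criterion}
Let $x$ be a crystal, a sheet or a tube, and let $V$ be a cell function. Then
\[{\rm(N)}\iff{\rm(F)}\iff{\rm(P)}\text{ and }{\rm(B)},\]
and these conditions imply that $x$ is relaxed. A relaxed tube is nonlinearly stable if and only if it is phonon stable.
\end{Theorem}
\begin{proof}
Assume (F) and write $W-V=\sum_i(H_i\circ\tau_{\ell_i}-H_i)$ with $H_i(x)=0$. By Lemma~\ref{lem:local} we have $|H_i|\le C\sum_{k\in\KK}s_k$ for small strains. Summing the inequality in (F) over $\Omega$, the null Lagrangian telescopes and we obtain (N).

Assume (N). If $y$ is objective, then $s_k(y)$ and $V(\tau_ky)$ do not depend on $k$, and large cubes $\Omega$ give (B). If $y=x+tu$ with $u$ finitely supported, the boundary term vanishes for large $\Omega$, and $t\to0$ gives (P).

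Assume (P) and (B). By (B) and Lemma~\ref{lem:Z}, $V'(x)$ vanishes on $Z_0$ and hence on $Z$. So $x$ is relaxed, and by Lemma~\ref{lem:first} we may assume $V'(x)=0$. This affects neither (P) nor (B). Applying (B) along the curves of Lemma~\ref{lem:Z}, we get $V''(x)\ge2c_0p$ on $Z_0$. Proposition~\ref{prop:linear} yields (F).

For a relaxed tube satisfying (P), Lemma~\ref{lem:first} and Proposition~\ref{prop:linear} give (F) directly.
\end{proof}

\begin{Remark}
For a sheet, the proof shows what has to be checked besides (P). The sheet must be relaxed, and the Hessian of $V_1$ from Lemma~\ref{lem:first} must be positive on every nonrigid combination of stretching, internal shifts and \emph{cylindrical} bending. Saddle shaped and dome shaped bending need not be tested.
\end{Remark}

\subsection{The Cauchy-Born rule for tubes}\label{ss:CB}

We now stretch a stable tube. The competitors are periodic up to an arbitrary rigid motion, so they are free to twist and to bend. Periodic boundary conditions as in \cite{FMPS} correspond to translations $g$.

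\begin{Theorem}\label{thm:CB}
Let $x$ be a nonlinearly stable tube such that $\rho(1)$ is not a translation, and let $h_0=\pitch(\rho(1))$. There are $h_1>h_0$, constants $c_0,\delta>0$ and a $C^1$ family of tubes $x^h$ of pitch $h\in[h_0,h_1]$, with $x^{h_0}=x$ and $s_0(x^h)\le\delta/2$, such that the following holds. If $N\in\N$, $g\in G$, $\pitch(g)\ge Nh$, $\tau_Ny=gy$ and $\sup_ks_k(y)\le\delta$, then
\[\sum_{k=1}^N\big(V(\tau_ky)-V(x^h)\big)\ge c_0\sum_{k=1}^N\min_{g'\in G}|\tau_ky-g'x^h|_\RR^2.\]
\end{Theorem}
\begin{proof}
The inequality is not affected by null Lagrangians, so we replace $V$ by the function $W$ of (F). With $g_k=\sg(\tau_ky)$ we define $\sigma_k(y)=(a_k,d_k)\in\gf\times(\R^3)^B$ by
\[g_{k+1}=g_k\eu^{a_k}\rho(1),\qquad y(k,\cdot)=g_k(x(0,\cdot)+d_k).\]
Then $|\sigma_0(y)|\le Cs_0(y)$. Conversely, for any small sequence $\sigma$ these equations with $g_0=\mathrm{id}$ define a configuration $y[\sigma]$. We have $y[\sigma(y)]\in Gy$, and constant sequences give objective configurations.

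The motion $g_1g_0^{-1}$ has a nontrivial rotational part, so its screw axis depends smoothly on $y$. Let $z(y)$ be the point of this axis closest to $g_0(0)$. Then $H(y)=|z(\tau_1y)-z(y)|$ is a cell function, and on objective configurations it equals the pitch. For $y$ as in the statement, the triangle inequality gives
\begin{equation}\label{eq:length}
\sum_{k=1}^NH(\tau_ky)\ge|gz(\tau_1y)-z(\tau_1y)|\ge Nh.
\end{equation}

For small $f\ge0$ let
\[w_f(\sigma)=(W-fH)(y[\sigma])+|\sigma_0-\sigma_0(y[\sigma])|^2.\]
This is a $C^2$ function of finitely many $\sigma_k$, $k\in\KK$. By (F) we have $w_0(\sigma)\ge w_0(0)+c_1|\sigma_0|^2$ for some $c_1>0$. So the restriction $\bar w_f$ to constant sequences has a unique minimizer $\sigma^f$ near $0$, which is $C^1$ in $f$ by the implicit function theorem. The last term of $w_f$ vanishes at $\sigma^f$, since otherwise $\sigma(y[\sigma^f])$ would give a smaller value.

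Let $\bar H$ be the restriction of $H(y[\cdot])$ to constant sequences. Its gradient at $0$ is nonzero, as one sees by varying $a$ along the axis. The pitch $h=\bar H(\sigma^f)$ therefore has derivative $\nabla\bar H\cdot(\bar w_0'')^{-1}\nabla\bar H>0$ at $f=0$, and we may put $x^h=y[\sigma^f]$.

Let $\sigma=\sigma(y)$. If $\delta$ and $f$ are small, Taylor expansion gives
\[w_f(\sigma)-w_f(\sigma^f)\ge\sum_{k\in\KK}\partial_{\sigma_k}w_f(\sigma^f)(\sigma_k-\sigma^f)+c_1|\sigma_0-\sigma^f|^2-\frac{c_1}{2|\KK|}\sum_{k\in\KK}|\sigma_k-\sigma^f|^2.\]
We sum this over the $N$ shifts of the periodic sequence $\sigma$. The linear terms cancel because $\bar w_f'(\sigma^f)=0$. Hence
\[\sum_{k=1}^N\big(W(\tau_ky)-W(x^h)\big)\ge f\Big(\sum_{k=1}^NH(\tau_ky)-Nh\Big)+\frac{c_1}2\sum_{k=1}^N|\sigma_k-\sigma^f|^2.\]
The claim follows from \eqref{eq:length} and the smoothness of $\sigma\mapsto y[\sigma]|_\RR$.
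\end{proof}

\section{Nanotubes}\label{sec:tubes}

In this section $x$ is a sheet with $x(0,b_0)=0$ for some $b_0\in B$. We construct its nanotubes in Subsection~\ref{ss:rolled}, prove the key estimate for the prestress in Subsection~\ref{ss:prestress}, and deduce stability in Subsection~\ref{ss:wide}.

\subsection{Rolled configurations}\label{ss:rolled}

Let $\cv\in\Gamma\setminus\{0\}$ be the \emph{chiral vector}. For a $2\times2$ matrix $F$ with $\det F>0$ and $F\cv\in(0,\infty)e_1$, and for $P\in(\R^3)^B$ with $P_{b_0}=0$, we define the \emph{rolled configuration}
\[y_{F,P}(k,b)=\Phi_\kappa(Fk+P_b),\qquad\kappa=2\pi/|F\cv|.\]
It is objective with $\rho(k)=\exp X(Fk)$. Since $\rho(\cv)=\mathrm{id}$, it is a configuration on $(\Gamma/\Z\cv)\times B$.

To prove a statement for all long $\cv$, it suffices to prove it along a subsequence of any sequence $\cv_j\to\infty$. After rotating the sheet we may therefore assume
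\begin{equation}\label{eq:seq}
|\cv_j|\to\infty,\qquad\cv_j/|\cv_j|\to e_1,
\end{equation}
and we only consider $(F,P)$ in a small fixed neighborhood of $(I,x(0,\cdot))$. For large $j$, one of the vectors $\ell_1,\ell_2,\ell_1+\ell_2$, say $k_0$, is not parallel to $\cv_j$ and has $(Fk_0)_1\ne0$. Then $\Z k_0$ has finite index in $\Gamma/\Z\cv_j$. With respect to this subgroup $y_{F,P}$ is a tube whose generator is not a translation. Its cell energy is the sum of the $V\circ\tau_l$ over a set of coset representatives $l$.

The element $X_1$ is conjugate to $(\kappa e_2,0)$. Hence $\ad X_1$ is diagonalizable with eigenvalues $0,\pm\iu\kappa$, and its kernel is $\hf=\operatorname{span}\{X_1,X_2\}$. The map $\ad X_2$ is nilpotent.

For the rest of this section, $\rho$, $T_k$, $Z$ and Bloch waves refer to the rolled configuration $y$ under consideration. We call $y$ \emph{$\cv$-relaxed} if $V'(y)u=0$ for all $u\in Z$ with $\tau_\cv u=u$. This property is not affected by null Lagrangians.

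\begin{Lemma}\label{lem:rolled}
Let $y=y_{F,P}$ be as above.
\begin{enumerate}
\item If $(F,P)$ is a critical point of $V(y_{F,P})$, then $y$ is $\cv$-relaxed.
\item If $y$ is $\cv$-relaxed and \eqref{eq:phonon} holds at $y$, with some $\lambda>0$, for all Bloch waves with $\chi(\cv)=1$, then $y$ is a nonlinearly stable tube.
\end{enumerate}
\end{Lemma}
\begin{proof}
1. Let $\tau_\cv u=u$ and $T_ku-u=\zeta_ky$ with $\zeta_k\in\gf$. The map $T_{k_0}-1$ vanishes on $\hf$ and is invertible on the complement $[X_1,\gf]$. After subtracting a rigid displacement we have $\zeta_{k_0}\in\hf$. Then $(T_{k_0}-1)\zeta_k=(T_k-1)\zeta_{k_0}=0$, so all $\zeta_k$ lie in $\hf$. It follows that $\zeta_k$ is additive in $k$, and $\zeta_\cv=0$. Thus $u$ is the velocity of
\[y_t(k,b)=\exp(X(Fk)+t\zeta_k)\,(y+tu)(0,b).\]
The motions $\exp(X(Fk)+t\zeta_k)$ have a common axis. Their angles $\theta_t(k)$ and axial translations $h_t(k)$ are linear in $k$, with $\theta_t(\cv)=2\pi$ and $h_t(\cv)=0$. Let $1/\kappa_t$ be the distance of $y_t(0,b_0)$ from the axis. Move this point to the origin by a screw motion about the axis and a translation along $e_3$. This turns $y_t$ into a rolled configuration with $F_tk=(\theta_t(k)/\kappa_t,h_t(k))$, smoothly in $t$. Hence $V'(y)u=0$.

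2. If $u$ has homogeneous strain with respect to $\Z k_0$, then the sum of $T_lu$ over the coset representatives lies in $Z$. So the tube is relaxed. It satisfies (P) by the Plancherel formula on $\Gamma/\Z\cv$ and Lemma~\ref{lem:local}. Now apply Theorem~\ref{thm:criterion}.
\end{proof}

\subsection{The prestress on the unit cylinder}\label{ss:prestress}

In the following lemma $\kappa=1$ in \eqref{eq:X}. The forms $\nu_1,\nu_2$ represent the moments and forces in a cylindrical shell. The hypotheses say that the shell is in equilibrium and carries neither an axial force nor a torque. The vectors $\gamma_l$ are bending strains and the $\eps_l$ are membrane and shear strains.

\begin{Lemma}\label{lem:cylinder}
For each $\delta>0$ there is $C_\delta>0$ with the following property. Let $\nu_1,\nu_2\in\gf^*$ satisfy
\begin{equation}\label{eq:balance}
\nu_1\circ\ad X_1+\nu_2\circ\ad X_2=0,\qquad\nu_2|_\hf=0.
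\end{equation}
Let $\theta\in\Z\times\R$, $D_l=\iu\theta_l+\ad X_l$, $\xi\in\gf_\C$ and $\beta_l=D_l\xi=(\gamma_l,\eps_l)$ for $l=1,2$. Then
\[\big|\nu_1[\bar\xi,\beta_1]+\nu_2[\bar\xi,\beta_2]\big|\le|\nu|\big(\delta|\beta|^2+C_\delta|\eps|^2\big).\]
\end{Lemma}
\begin{proof}
We first express the sum $\mathcal P=\sum_l\nu_l[\bar\xi,\beta_l]$ in terms of $\beta$ alone. Since $\hf=\ker\ad X_1$, we can write $\nu_2=\psi\circ\ad X_1$ with $|\psi|\le C|\nu|$. By \eqref{eq:balance}, the form $\phi=\nu_1+\psi\circ\ad X_2$ satisfies $\phi\circ\ad X_1=0$. The Jacobi identity gives
\begin{equation}\label{eq:leibniz}
\ad X_l\,[\bar\zeta,\zeta']=[\overline{D_l\zeta},\zeta']+[\bar\zeta,D_l\zeta'].
\end{equation}
Together with $D_1\beta_2=D_2\beta_1$ this yields
\[\mathcal P=\phi[\bar\xi,\beta_1]+\psi\big([\bar\beta_1,\beta_2]-[\bar\beta_2,\beta_1]\big).\]
Also by \eqref{eq:leibniz}, $\phi[\bar\zeta,D_1\xi]=0$ if $D_1\zeta=0$. The map $D_1$ is diagonalizable with eigenvalues in $\iu\Z$. Let $D_1^+$ be zero on its kernel and its inverse on the other eigenspaces. This is a polynomial in $\ad X_1$, bounded uniformly in $\theta_1$. We obtain
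\begin{equation}\label{eq:P}
\mathcal P=\phi\big[\overline{D_1^+\beta_1},\beta_1\big]+\psi\big([\bar\beta_1,\beta_2]-[\bar\beta_2,\beta_1]\big),
\end{equation}
and in particular $|\mathcal P|\le C|\nu||\beta|^2$.

If the lemma fails, there is thus a sequence with $|\nu|=|\beta|=1$, $\eps\to0$ and $|\mathcal P|\ge\delta$. For large $|\theta|$ we have $|\xi|\le C|\beta|/|\theta|$, so $\theta$ stays bounded. Along a subsequence $\theta_1$ is constant and $\theta_2,\beta,\phi,\psi$ converge. In the limit, $\beta_l=(\gamma_l,0)$ and $D_1\beta_2=D_2\beta_1$, the vector $\beta_1$ lies in the range of $D_1$, and the right hand side of \eqref{eq:P} is nonzero.

The equation $D_1\beta_2=D_2\beta_1$ reads
\[e_1\times\gamma_2=e_2\times\gamma_1,\qquad\iu\theta_1\gamma_2+e_2\times\gamma_2=\iu\theta_2\gamma_1.\]
The first part gives $\gamma_1=(-t,h,0)$ and $\gamma_2=(r,t,0)$ with $t,h,r\in\C$. The second gives $r=0$, $\theta_2t=0$ and $\theta_1t=\theta_2h$. Hence $\theta_1t^2=0$. If $\theta_1=0$, then $\beta_1$ lies in the range of $\ad X_1$, on which the form $(\omega,v)\mapsto\omega_1+v_2$ vanishes. So $t=0$ in all cases.

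We have shown that $\beta_2=0$ and $\beta_1=(he_2,0)$. Let $\mathfrak p=\{(\omega,v)\mid\omega\in\R e_2,\ v\perp e_2\}$ be the subalgebra of motions of the cross section. It contains $X_1$, so both $\beta_1$ and $D_1^+\beta_1$ lie in $\mathfrak p_\C$. Finally, $[\mathfrak p,\mathfrak p]=\{(0,v)\mid v\perp e_2\}=[X_1,\mathfrak p]$ is annihilated by $\phi$. So the right hand side of \eqref{eq:P} vanishes, a contradiction.
\end{proof}

\subsection{Stability of wide tubes}\label{ss:wide}

We allow the potential to vary along the sequence, which will be needed in Section~\ref{sec:examples}.

\begin{Proposition}\label{prop:hessian}
Let $W$ be a cell function with $W\ge W(x)+c_0s_0^2$ near $x$, where $c_0>0$. Assume \eqref{eq:seq}, and let $x^j=y_{F_j,P_j}$ have curvature $\kappa_j$, with $(F_j,P_j)\to(I,x(0,\cdot))$. Let $W_j$ be cell functions on a common finite set $S\supset\RR$ such that $W_j\to W$ in $C^2$ near $x$. Suppose that $x^j$ is $\cv_j$-relaxed for $W_j$ and that $|W_j'(x^j)|\le C\kappa_j$. Then, for large $j$,
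\[W_j''(x^j)[u]\ge c_0p_j[u]\]
for all Bloch waves $u$ of $x^j$ with $\chi(\cv_j)=1$. Here $p_j$ is the linearized strain at $x^j$.
\end{Proposition}
\begin{proof}
We drop the index $j$ from $F$, $\kappa$ and $\cv$ and put $f_i=F\ell_i$ and $A_i=\Ad\rho(\ell_i)$. All constants are independent of $j$ and $u$.

\emph{Step 1: The prestress.} Given $a_i(k)\in\gf$ and $d_k\in(\R^3)^B$, define $g_k$ by $g_0=\mathrm{id}$ and the rule $g_{k+\ell_i}=g_k\eu^{a_i(k)}\rho(\ell_i)$, applied along a fixed lattice path from $0$ to $k$. Put $y[a,d](k,\cdot)=g_k(x^j(0,\cdot)+d_k)$. On $S$ this is a smooth function of finitely many variables, with derivatives near $0$ bounded uniformly in $j$. Let
\[w(a,d)=W_j(y[a,d]),\qquad\mu_i=\sum_k\frac{\partial w}{\partial a_i(k)}(0,0)\in\gf^*.\]
Then $|\mu_i|\le C\kappa$. For any $\xi_k\in\gf$ consider the curve
\begin{equation}\label{eq:curve}
y_t(k,\cdot)=\rho(k)\eu^{t\xi_k}(x^j(0,\cdot)+td_k).
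\end{equation}
By the Baker-Campbell-Hausdorff formula, $\eu^{-t\xi_0}y_t=y[a^t,td]$ with
\begin{equation}\label{eq:BCH}
a_i^t(k)=t\alpha_i(k)-\frac{t^2}2[\xi_k,\alpha_i(k)]+O(t^3),\qquad\alpha_i(k)=A_i\xi_{k+\ell_i}-\xi_k.
\end{equation}
Take $d=0$ and either $\xi_k$ constant or $\xi_k=(Fk)_2Y$ with $Y\in\hf$. In both cases $y_t$ is objective and $\tau_\cv y_t=y_t$. Since $x^j$ is $\cv$-relaxed, we get
\begin{equation}\label{eq:mu}
\sum_i\mu_i\circ(A_i-1)=0,\qquad\sum_i(f_i)_2\,\mu_i|_\hf=0.
\end{equation}

\emph{Step 2: The second variation.} Let $u$ be a Bloch wave with $\chi(\cv)=1$. Choose $\xi\in\gf_\C$ such that $\tilde u=u-\xi x^j$ satisfies $|\tilde u|_\RR^2=p_j[u]$, and put $d=\tilde u(0,\cdot)$ and $\alpha_i=(\chi(\ell_i)A_i-1)\xi$. The identity $T_{\ell_i}u=\chi(\ell_i)u$, evaluated on the uniformly non-collinear set $x^j(\RR_0)$, gives
\begin{equation}\label{eq:alpha}
|\alpha|^2+|d|^2\le Cp_j[u].
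\end{equation}
We apply \eqref{eq:curve} to the real and to the imaginary parts of $\xi_k=\chi(k)\xi$ and $d_k=\chi(k)d$. The two velocities are $\Re u$ and $\Im u$. The sum of the two accelerations is invariant under all $T_k$ and hence annihilated by $W_j'(x^j)$. Adding the second derivatives of $W_j(y_t)$ and using \eqref{eq:BCH}, we obtain
\begin{equation}\label{eq:second}
W_j''(x^j)[u]=w''(0)[(\chi\alpha,\chi d)]-\Re\sum_i\mu_i[\bar\xi,\alpha_i].
\end{equation}
The derivative of $y[\cdot]$ in the direction $(\chi\alpha,\chi d)$ is $\tilde u$. So $|\tilde u|_S^2\le Cp_j[u]$ by \eqref{eq:alpha}, and the chain rule gives
\[w''(0)[(\chi\alpha,\chi d)]=W_j''(x^j)[\tilde u]+O(\kappa)p_j[u]\ge(2c_0-o(1))p_j[u].\]
Here we used $W_j''(x^j)\to W''(x)\ge2c_0p$, $p_j\to p$ and $p_j[\tilde u]=p_j[u]$. It remains to show that the last term in \eqref{eq:second} is $o(1)|\alpha|^2$.

\emph{Step 3: Passage to a continuous shell.} Write $\chi(k)=\eu^{\iu\theta\cdot Fk}$ with $|\theta\cdot f_i|\le\pi$. Since $\chi(\cv)=1$, we have $\theta_1\in\kappa\Z$. Put $D_l=\iu\theta_l+\ad X_l$, $\beta_l=D_l\xi=(\gamma_l,\eps_l)$ and $D(f_i)=(f_i)_1D_1+(f_i)_2D_2$. Then $\chi(\ell_i)A_i=\eu^{D(f_i)}$ and
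\[\alpha_i=\int_0^1\eu^{sD(f_i)}\,ds\;D(f_i)\xi.\]
These integrals are bounded matrices whose eigenvalues have the form $\int_0^1\eu^{\iu s\vartheta}ds$ with $|\vartheta|\le\pi+O(\kappa)$. Their inverses are therefore bounded, and $|\beta|\le C|\alpha|$. Since $\eu^{sD(f_i)}\xi=\xi+O(|\beta|)$, we have
\begin{align*}
[\bar\xi,\alpha_i]&=\int_0^1\big[\overline{\eu^{sD(f_i)}\xi},\,\eu^{sD(f_i)}D(f_i)\xi\big]\,ds+O(|\beta|^2)\\
&=\int_0^1\eu^{s\ad X(f_i)}\,ds\;[\bar\xi,D(f_i)\xi]+O(|\beta|^2).
\end{align*}
With $\nu_l=\sum_i(f_i)_l\,\mu_i\circ\int_0^1\eu^{s\ad X(f_i)}ds$ it follows that
\begin{equation}\label{eq:cont}
\sum_i\mu_i[\bar\xi,\alpha_i]=\sum_l\nu_l[\bar\xi,\beta_l]+O(\kappa|\beta|^2).
\end{equation}
Moreover, $|\nu|\le C\kappa$, and \eqref{eq:mu} is exactly \eqref{eq:balance} for the present value of $\kappa$.

\emph{Step 4: Rescaling.} Write $\nu_l(\omega,v)=M_l\cdot\omega+N_l\cdot v$. Then \eqref{eq:balance} reads
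\begin{gather*}
N_1\times e_2=0,\qquad\kappa M_1\times e_2+N_1\times e_1+N_2\times e_2=0,\\
N_2\cdot e_2=0,\qquad\kappa M_2\cdot e_2+N_2\cdot e_1=0.
\end{gather*}
The first equation says that $N_1=(N_1\cdot e_2)e_2$. The second then determines $N_2\cdot e_3$ and $N_1\cdot e_2-N_2\cdot e_1$ in terms of $\kappa M_1$. With the last two equations we get $|N_1|+|N_2|\le C\kappa|M|\le C\kappa^2$.

The automorphism $\Sigma(\omega,v)=(\omega,\kappa v)$ of $\gf$ maps $X_l$ to $\kappa$ times the corresponding element for the unit cylinder. Put
\[\xi^\circ=\kappa\Sigma\xi,\qquad\theta^\circ=\theta/\kappa\in\Z\times\R,\qquad\nu_l^\circ=\kappa^{-1}\nu_l\circ\Sigma^{-1}=(M_l/\kappa,N_l/\kappa^2).\]
These data satisfy the hypotheses of Lemma~\ref{lem:cylinder}, with $|\nu^\circ|\le C$ and $\beta_l^\circ=\Sigma\beta_l=(\gamma_l,\kappa\eps_l)$. Hence for every $\delta>0$
\[\Big|\sum_l\nu_l[\bar\xi,\beta_l]\Big|=\Big|\sum_l\nu_l^\circ[\overline{\xi^\circ},\beta_l^\circ]\Big|\le C(\delta+C_\delta\kappa^2)|\beta|^2.\]
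In view of \eqref{eq:cont} and $|\beta|\le C|\alpha|$ the proof is complete.
\end{proof}

\begin{Theorem}[Stable sheets roll up into stable nanotubes]\label{thm:roll}
Let $x$ be a nonlinearly stable sheet. There are $C,\lambda>0$ such that for every $\cv\in\Gamma$ with $|\cv|\ge C$ there is a rolled configuration $x^\cv$ with $s_0(x^\cv)\le C/|\cv|$ which is a nonlinearly stable tube and satisfies the Cauchy-Born rule of Theorem~\ref{thm:CB}. At $x^\cv$, inequality \eqref{eq:phonon} holds for all Bloch waves with $\chi(\cv)=1$, with $\lambda$ independent of $\cv$.
\end{Theorem}
\begin{proof}
By Theorem~\ref{thm:criterion} we may replace $V$ by the function $W$ of (F), and we may assume \eqref{eq:seq}. Let $(F_j,P_j)$ minimize $W(y_{F,P})$ over the admissible parameters in a small closed ball around $(I,x(0,\cdot))$, and put $x^j=y_{F_j,P_j}$. On this ball $\kappa$ is comparable to $1/|\cv_j|$, and on any fixed finite set $y_{F,P}$ differs from the flat configuration $Fk+P_b$ by $O(\kappa)$.

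Let $R_j\to I$ be the rotation about $e_3$ that maps $\cv_j$ into $(0,\infty)e_1$. The parameters $(R_j,R_jx(0,\cdot))$ are admissible and give the energy $W(x)+O(\kappa_j^2)$. By (F) it follows that $s_0(x^j)=O(\kappa_j)$.

For any limit point $(F,P)$ of the minimizers, the flat configuration $Fk+P_b$ therefore equals $Rx$ for a rotation $R$. Since $Fe_1\in(0,\infty)e_1$ and $\det F>0$, we have $R=I$. So the minimizers converge to the center of the ball and are critical points for large $j$. By Lemma~\ref{lem:rolled}, $x^j$ is $\cv_j$-relaxed.

Since $W'$ vanishes on $Gx$, Lemma~\ref{lem:local} gives $|W'(x^j)|\le C\kappa_j$. Proposition~\ref{prop:hessian} with $W_j=W$ yields \eqref{eq:phonon} with $\lambda=c_0$. The remaining assertions follow from Lemma~\ref{lem:rolled} and Theorem~\ref{thm:CB}.
\end{proof}

\begin{Remark}
For $h$ close to $h_0$, the stretched tubes $x^h$ of Theorem~\ref{thm:CB} are objective with respect to all of $\Gamma/\Z\cv$. Indeed, each $\tau_kx^h$ is a competitor with $N=1$ and the same energy, and so it is congruent to $x^h$.
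\end{Remark}

\section{Two examples}\label{sec:examples}

We first show that (B) cannot be dropped for sheets, even if one only admits finitely supported displacements. We then verify the hypotheses of our theorems for carbon.

\subsection{A phonon stable sheet that is unstable}

\begin{Proposition}\label{prop:counter}
Let $x(k)=k$, $k\in\Z^2$. There is a smooth cell function $V$ with the following properties.
\begin{enumerate}
\item $x$ is relaxed and phonon stable. The function $V$ has the same values on affine configurations, and the same Hessian on Bloch waves, as the nonlinearly stable potential $s_0^2$.
\item There are finitely supported $u_\eps$ such that, as $\eps\to0$, both $\sup_{k,i}|u_\eps(k+e_i)-u_\eps(k)|$ and $\sum_kp[T_ku_\eps]$ tend to zero, while
\[\sum_k\big(V(\tau_k(x+u_\eps))-V(x)\big)<0.\]
\end{enumerate}
\end{Proposition}
\begin{proof}
Let $\nabla_i=\tau_{e_i}-1$ and $\bar\nabla_i=1-\tau_{-e_i}$. At the site $0$ put
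\[E_{ij}=\tfrac12(\nabla_iy\cdot\nabla_jy-\delta_{ij}),\qquad K_{ij}=(\nabla_1y\times\nabla_2y)\cdot\bar\nabla_i\bar\nabla_jy.\]
We take $V=s_0^2+\gamma J$, where $J=K_{22}E_{11}+K_{11}E_{22}-2K_{12}E_{12}$ and $\gamma>0$ is large. Then $J'(x)=0$, and $J$ vanishes on affine configurations. The linearizations of $K_{ij}$ and $E_{ij}$ are $\bar\nabla_i\bar\nabla_ju_3$ and $\frac12(\nabla_iu_j+\nabla_ju_i)$. For finitely supported $u$, summation by parts gives
\[\sum_kJ''(x)[T_ku]=2\sum_ku_3\big(\nabla_2^2\nabla_1u_1+\nabla_1^2\nabla_2u_2-\nabla_1\nabla_2(\nabla_1u_2+\nabla_2u_1)\big)=0.\]
This proves the first assertion.

Let $\psi\in C_c^\infty(\R^2)$ be radial, nonincreasing in $r=|z|$ and not zero, and put $u_\eps(k)=\psi(\eps k)e_3$. The differences of $u_\eps$ are $O(\eps)$. Both $s_k(x+u_\eps)^2$ and $p[T_ku_\eps]$ are $O(\eps^4)$ and vanish outside a set of $O(\eps^{-2})$ sites. So their sums are at most $C\eps^2$, with $C$ independent of $\gamma$. Furthermore, $E_{ij}=\frac{\eps^2}2\partial_i\psi\,\partial_j\psi+O(\eps^3)$ and $K_{ij}=\eps^2\partial_i\partial_j\psi+O(\eps^3)$. Hence
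\[\sum_kJ(\tau_k(x+u_\eps))=\frac{\eps^2}2\int_{\R^2}\nabla\psi\cdot(\operatorname{cof}\nabla^2\psi)\nabla\psi+O(\eps^3)=\pi\eps^2\int_0^\infty\psi'(r)^3\,dr+O(\eps^3).\]
The last integral is negative. For $\gamma$ large and all small $\eps$ the total energy is negative.
\end{proof}

\begin{Remark}
This potential is invariant under proper rigid motions. For an example that is also invariant under reflections, add the atoms $k+e_3$ and replace $\nabla_1y\times\nabla_2y$ in $K_{ij}$ by the bond to the new atom. In the test configuration, choose this bond equal to $\nabla_1y\times\nabla_2y$. The computation of $J$ is unchanged.
\end{Remark}

\subsection{Graphene and carbon nanotubes}

Let $x$ be the planar honeycomb lattice with $B=\{1,2\}$ and unit bond vectors $\bv_1,\bv_2,\bv_3$. Let $r_1,r_2,r_3$ be the lengths of the bonds at the atom $(0,1)$, and $\varphi_1,\dots,\varphi_6$ the bond angles at the atoms $(0,1)$ and $(0,2)$. We consider
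\begin{equation}\label{eq:carbon}
V=\sum_{i=1}^3v_2(r_i)+\sum_{i=1}^6v_3(\varphi_i),
\end{equation}
where $v_2$ and $v_3$ are $C^2$ and
\[v_2'(1)=0<v_2''(1),\qquad v_3'(2\pi/3)\le0<v_3''(2\pi/3).\]
A negative value of $v_3'(2\pi/3)$ gives graphene a bending stiffness, cf.\ \cite{AB}. The model of \cite{FMPS} has $v_3'(2\pi/3)=0$.

\begin{Theorem}\label{thm:carbon}
If $v_3'(2\pi/3)<0$, then the sheet $x$ is nonlinearly stable. Whether $v_3'(2\pi/3)$ is negative or zero, for every sufficiently long $\cv\in\Gamma$ there is a rolled configuration $x^\cv$ with $s_0(x^\cv)\le C/|\cv|$ which is a nonlinearly stable tube and satisfies the Cauchy-Born rule of Theorem~\ref{thm:CB}.
\end{Theorem}
\begin{proof}
Let $\Delta$ be $2\pi$ minus the sum of the three bond angles at an atom. It vanishes if the bonds are horizontal. Suppose that their azimuths are close to those of the honeycomb and that they have small elevation angles $h_1,h_2,h_3$. By the spherical law of cosines, the angle between bonds $i$ and $l$ is smaller than their difference in azimuth by $(h_i^2+h_l^2+4h_ih_l)/(2\sqrt3)$, to leading order. Summing, we get
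\begin{equation}\label{eq:defect}
\Delta=\frac1{\sqrt3}(h_1+h_2+h_3)^2+\text{terms of at least third order}.
\end{equation}

\emph{Case 1: $v_3'(2\pi/3)<0$.} By \eqref{eq:defect} we have $V'(x)=0$. The Hessian is a sum with positive coefficients of the squares of the linearized bond lengths, of the linearized angles, and of the graph Laplacian of $u_3$ at the two atoms.

Suppose that it vanishes at $u$, where $u$ is a Bloch wave or lies in $Z_0$. Then it vanishes at all $T_ku$. The horizontal part of $u$ is rigid on each atom together with its three neighbors. Adjacent sets of this kind share a bond, so the horizontal part is rigid. The vertical part $u_3$ is harmonic.

If $u$ is a Bloch wave, then $|u_3|$ attains its maximum and $u_3$ is constant. If $u\in Z_0$, then \eqref{eq:Z} gives $u_3=-\frac12x\cdot Kx+a\cdot x+t_b$ with $a\in\R^2$ and $t_b\in\R$. The Laplacian at the two atoms is $-\frac34\tr K\pm3(t_2-t_1)$. So $t_1=t_2$ and $\tr K=0$, and $\det K=0$ implies $K=0$. In both cases $u$ is rigid. Proposition~\ref{prop:linear} gives (F), and Theorems~\ref{thm:criterion} and~\ref{thm:roll} apply.

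\emph{Case 2: $v_3'(2\pi/3)=0$.} We construct the tube and then compare its Hessian with one from Case~1. Assume \eqref{eq:seq}, take $b_0=1$, and consider the five-parameter family of rolled configurations with $P_2\in\R^2$. Each of them is mapped onto itself by a half-turn that exchanges the two types of atoms. So the angles $\varphi_1,\varphi_2,\varphi_3$ occur at both atoms. We write
\[\varphi_i=\frac{2\pi-\Delta}3+\vartheta_i,\qquad\vartheta_1+\vartheta_2+\vartheta_3=0.\]
For $\kappa=0$ the quantities $r_1,r_2,r_3,\vartheta_1,\vartheta_2$ are local coordinates on this family. For large $j$ they therefore remain coordinates on a neighborhood of fixed size.

The defect $\Delta$ is a smooth function of $F$, $P$ and $\kappa$ that is even in $\kappa$ and vanishes for $\kappa=0$. For the regular honeycomb, $\sum_ih_i=-\frac\kappa2\sum_i(\bv_i\cdot e_1)^2+O(\kappa^3)=-\frac34\kappa+O(\kappa^3)$. By \eqref{eq:defect}, $\Delta$ is thus comparable to $\kappa^2$ on a small neighborhood, and its first derivatives in our coordinates are $O(\kappa^2)$.

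Let $x^j$ minimize $V$ on a small closed ball in these coordinates, and let $r_i^j,\varphi_i^j$ be its bond lengths and angles. Comparison with $r_i=1$, $\vartheta_i=0$ shows that $V(x^j)-V(x)=O(\kappa_j^4)$, so
\[r_i^j=1+O(\kappa_j^2),\qquad\varphi_i^j=2\pi/3+O(\kappa_j^2).\]
Hence the minimizer is interior, $(F_j,P_j)\to(I,x(0,\cdot))$ and $s_0(x^j)=O(\kappa_j)$. Since $v_3'(\varphi_i^j)=O(\kappa_j^2)$, the equations for a critical point give
\begin{equation}\label{eq:forces}
v_2'(r_i^j)=O(\kappa_j^4),\qquad v_3'(\varphi_i^j)=-t_j+O(\kappa_j^4),
\end{equation}
where
\[t_j=-\frac13\sum_{i=1}^3v_3'(\varphi_i^j)=\frac13v_3''(2\pi/3)\Delta+o(\kappa_j^2)\]
is positive and comparable to $\kappa_j^2$.

There is one further direction in the family of all rolled configurations, in which one type of atoms moves radially outward and the other inward. It changes sign under the half-turn, so the derivative of $V$ vanishes in this direction too. By Lemma~\ref{lem:rolled}, $x^j$ is $\cv_j$-relaxed.

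Now define
\[V_j=\sum_{i=1}^3\Big(\frac{v_2'(r_i^j)}{t_j}(r_i-r_i^j)+(r_i-r_i^j)^2\Big)+\sum_{i=1}^6\Big(\frac{v_3'(\varphi_i^j)}{t_j}(\varphi_i-\varphi_i^j)+(\varphi_i-\varphi_i^j)^2\Big).\]
Then $V'(x^j)=t_jV_j'(x^j)$, so $x^j$ is $\cv_j$-relaxed for $V_j$. The difference $V''(x^j)-t_jV_j''(x^j)$ is a sum of squares of linearized lengths and angles with coefficients $v_2''(r_i^j)-2t_j$ and $v_3''(\varphi_i^j)-2t_j$. It is nonnegative for large $j$.

By \eqref{eq:forces} we have $V_j=\tilde V+O(\kappa_j^2)$ in $C^2$, where $\tilde V$ is the potential \eqref{eq:carbon} with
\[\tilde v_2(r)=(r-1)^2,\qquad\tilde v_3(\varphi)=(\varphi-2\pi/3)^2-(\varphi-2\pi/3).\]
By Case~1 there is $W\sim\tilde V$ as in (F). The functions $W_j=W+V_j-\tilde V\sim V_j$ satisfy all hypotheses of Proposition~\ref{prop:hessian}. We conclude that, for large $j$,
\[V''(x^j)[u]\ge t_jV_j''(x^j)[u]=t_jW_j''(x^j)[u]\ge c_0t_jp_j[u]\]
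for all Bloch waves with $\chi(\cv_j)=1$. Lemma~\ref{lem:rolled} and Theorem~\ref{thm:CB} finish the proof.
\end{proof}

\appendix
\section{An auxiliary result}

The proof of Proposition~\ref{prop:linear} uses the following theorem of Finsler \cite{Finsler}.

\begin{Theorem}\label{thm:finsler}
Let $q_1,q_2$ be quadratic forms on a finite dimensional real vector space. If $q_1[v]>0$ for all $v\ne0$ with $q_2[v]=0$, then $q_1+tq_2$ is positive definite for some $t\in\R$.
\end{Theorem}

\end{document}
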